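\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\dB}{d_{\mathrm B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}

\title{On the Exact Zero--Rate Reliability of Finite--State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the zero--rate reliability, under an input constraint, of every
finite--state channel whose state is a deterministic function of past inputs.
Nothing is assumed about the next--state function. The answer is the largest
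average Bhattacharyya distance attainable by time--sharing that satisfies a
balance condition. It recovers Merhav's single--letter formula in the concave
case. Without concavity that formula can fail, and we prove that no
single--letter formula can replace it. We then extend the result to stochastic
states under a mixing condition, and show that indecomposability would not
suffice.
\end{abstract}

\section{Introduction}

The limit of zero rate is one of the few places where the reliability function
of a discrete memoryless channel (DMC) is known exactly. Gallager
\cite{Gallager65} obtained the expurgated bound in 1965. Two years later,
Shannon, Gallager and Berlekamp \cite{SGB} proved that it is tight as the rate
tends to zero. Their converse was later recast in terms of Ramsey's theorem and
a lemma of Koml\'os \cite{Komlos}, which led to versions for list decoding
\cite{Blinovsky,BD} and for mismatched decoding \cite{BGD}.

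For finite--state channels (FSC's), whose theory goes back to Blackwell, Breiman
and Thomasian \cite{BBT}, most results on fixed--length codes without feedback
are achievability bounds. These include the random coding exponent
\cite[Section 5.9]{Gallager68}, multi--letter expurgated exponents
\cite{Scarlett}, and exponents of typical random codes \cite{Cocco}.

The closest work to ours is that of Merhav \cite{Merhav}, on FSC's whose state
evolves deterministically with the input. His Theorem 1 makes two assumptions on
the next--state function, called double irreducibility and uniform
approachability. It states that the zero--rate reliability is then the maximum,
over stationary distributions of state transitions, of the upper concave
envelope of the average Bhattacharyya distance. We know of no later improvement.

In this paper, we first solve that problem with no assumptions (Theorem
\ref{thm:main}). The machine may be periodic or reducible, the output alphabet
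is arbitrary, and distances may be infinite. The formula differs from the one in
\cite{Merhav} by a constraint on the time--sharing variable. It can be evaluated
within a factor $1+O(1/N)$ by an optimization over $N$ letters. When the average
distance is concave, as it is for Gaussian inter--symbol interference (ISI)
channels, the formula is single--letter, and it agrees with \cite{Merhav} on the
machines treated there.

One would like a single--letter formula in all cases, but there is none (Theorem
\ref{thm:example}). We compute the reliability of a family of channels with four
inputs and one symbol of memory. They satisfy both assumptions of \cite{Merhav},
yet they violate its formula, and their reliability has infinitely many corners
as a function of a parameter. Earlier proofs that the capacity of FSC's has no
finite--letter expression \cite{Agarwal,BSP} rest on uncomputability (see also
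\cite{EP}, and \cite{Li} on how such expressions may be defined). Our quantity
is computable, so we use Wilkie's o--minimality theorem \cite{Wilkie} instead.

Finally, we allow stochastic states. Theorem \ref{thm:mixing} gives the
zero--rate reliability of all mixing FSC's, such as the Gilbert--Elliott channel
and ISI channels with Markov fading, as a limit with an explicit error term.
Theorem \ref{thm:indec} shows that for general indecomposable FSC's the
Bhattacharyya distance gives the wrong answer. We do not have a formula for all
stochastic--state channels outside the mixing class.

\section{Preliminaries}

The input alphabet $\calX$ is finite. Output distributions are given by
densities with respect to a $\sigma$--finite measure, so integrals are sums in
the discrete case. A word $\bx\in\calX^n$ is \emph{admissible} if
$\sum_t\phi(x_t)\le n\Gamma$, where $\phi$ is a given cost function. By
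subtracting a constant, we take $\min_x\phi(x)=0$, attained at a letter $x_0$.
We write $\phi_{\max}=\max_x\phi(x)$.

We assume $\Gamma>0$, which loses nothing. The unconstrained problem is the case
$\phi\equiv0$, $\Gamma=1$. The budget $\Gamma=0$ gives the unconstrained problem
on the letters of zero cost.

Let $P_e(R,n)$ be the least average error probability of a code with at least
$e^{nR}$ admissible words of length $n$, and put
\[
\calE_0^+(\Gamma)=\lim_{R\downarrow0}\limsup_{n\to\infty}
\frac{-\ln P_e(R,n)}{n},\qquad
\calE_0^-(\Gamma)=\lim_{R\downarrow0}\liminf_{n\to\infty}
\frac{-\ln P_e(R,n)}{n}.
\]

For sub--probability densities $\nu,\nu'$, define the Bhattacharyya coefficient
and the overlap by
\[
B(\nu,\nu')=\int\sqrt{\nu\nu'},\qquad \Omega(\nu,\nu')=\int\min\{\nu,\nu'\}.
\]
Both are monotone in each argument. We have $\Omega\le B\le1$, and $\Omega>0$ if
and only if $B>0$. Under tensor products, $B$ is multiplicative and $\Omega$ is
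supermultiplicative. For two words, $B(\bx,\bx')$ and $\Omega(\bx,\bx')$ refer to
their output densities, and $\dB(\bx,\bx')=-\ln B(\bx,\bx')$.

We use two standard facts. By the union bound, maximum likelihood decoding of a
code $\bx_1,\dots,\bx_M$ gives
\begin{equation}\label{eq:union}
P_e\le M\max_{i\ne j}\Omega(\bx_i,\bx_j)\le M\max_{i\ne j}B(\bx_i,\bx_j).
\end{equation}
Conversely, for any decoder, at least half of the messages have conditional
error probability at most $2P_e$. Any two messages $i\ne j$ in this \emph{better
half} satisfy
\begin{equation}\label{eq:half}
4P_e\ge\Omega(\bx_i,\bx_j).
\end{equation}

The next two lemmas are proved in the Appendix. Let $\calA$ be a finite set. The
joint type $\tau$ of two sequences in $\calA^n$ is the empirical distribution of
their pairs of entries, and its \emph{asymmetry} is
$\alpha(\tau)=\sum_{e,e'}|\tau(e,e')-\tau(e',e)|$. The first lemma is a form of
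the Ramsey--Koml\'os argument of \cite{Komlos,Blinovsky,BD}; see also
\cite{WBBJ}.

\begin{lemma}\label{lem:ramsey}
For every $\delta>0$ there is an $M_0$, independent of $n$, with the following
property. Every list of at least $M_0$ sequences in $\calA^n$ has a sublist, and
two entries with joint type $\tau$, such that
\[
\Big|\tau(e,e')-\frac1n\sum_{t=1}^nq_t(e)q_t(e')\Big|\le\delta
\quad\text{for all }e,e',
\]
where $q_t$ is the empirical distribution of the $t$--th coordinate over the
sublist.
\end{lemma}

The second lemma is the symmetric case of the two--codeword bound of \cite{SGB},
in the generality that we need.

\begin{lemma}\label{lem:test}
Let $\nu_{ee'}$, $(e,e')\in\calA^2$, be sub--probability densities, and let
$b(e,e')=-\ln B(\nu_{ee'},\nu_{e'e})$. There is a constant $C$ such that any two
sequences $(e_t),(e'_t)\in\calA^n$ with joint type $\tau$ satisfy
\[
-\frac1n\ln\Omega\Big(\bigotimes_t\nu_{e_te'_t},\bigotimes_t\nu_{e'_te_t}\Big)
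\le\sum_{e,e'}\tau(e,e')b(e,e')+C\big[\alpha(\tau)+n^{-1/2}\big].
\]
\end{lemma}
Throughout, $0\cdot\infty=0$.

\section{Main Result}

As in \cite{Merhav}, the channel is
\begin{equation}\label{eq:model}
P(\by|\bx)=\prod_{t=1}^np(y_t|s_t,x_t),\qquad s_{t+1}=f(s_t,x_t),
\end{equation}
with a finite state set $\calS$ of size $S$ and a known initial state $s_1$. We
discard states that cannot be reached from $s_1$. We view $f$ as a directed graph
with arc set $\calA=\calS\times\calX$. The arc $e=(s,x)$ has tail $e^-=s$, head
$e^+=f(s,x)$ and cost $\phi(x)$. Input words are then the same as walks from
$s_1$. The distance between two arcs is
$\dB(e,e')=-\ln B(p(\cdot|e),p(\cdot|e'))$.

By a \emph{component} we mean a strongly connected component that contains an
arc and is reachable from $s_1$. An arc is \emph{internal} if both of its ends
lie in one component. A component is \emph{closed} if no arc leaves it. A
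component of period $\pi$ splits into $\pi$ cyclic classes, which we simply call
\emph{classes}. For a class $T$, let $\calA_T$ be the set of internal arcs with
tail in $T$. Their heads all lie in the next class.

A \emph{chain} $\calK$ is a sequence of distinct components, each reachable from
the preceding one. Every chain can be extended to end in a closed component. Let
$\calP_\calK$ be the set of distributions $q$ on $\calA$ that are supported in a
single set $\calA_T$, where $T$ is a class of a component of $\calK$. Thus
$\calP_\calK$ is a finite union of simplices.

For later use, we make the following definitions for any symmetric function
$d:\calA^2\to[0,\infty]$ with finite diagonal. For a distribution $q$ on $\calA$,
let $q^-$ and $q^+$ be the distributions of the tail and of the head, let
$\phi(q)$ be the mean cost, and let
\[
E_0(q)=\sum_{e,e'}q(e)q(e')d(e,e').
\]
A probability measure $\mu$ on $\calP_\calK$ is \emph{balanced} if, when $q$ is
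drawn from $\mu$, the two random vectors $q^-$ and $q^+$ have the same law. (This
is the analogue of the occupation measures of average--reward control and of
Ma\~n\'e's holonomic measures \cite{Mane}.) Define
\begin{equation}\label{eq:Phi}
\Phi(\Gamma)=\sup\Big\{\int E_0\,d\mu:\ \calK\text{ a chain},\
\mu\text{ balanced on }\calP_\calK,\ \int\phi\,d\mu\le\Gamma\Big\}.
\end{equation}

We also need an $N$--letter version. A \emph{plan} is a sequence
$q_1,\dots,q_N\in\calP_\calK$ with $q_t^+=q_{t+1}^-$ for $t<N$. It necessarily
stays in one component. Its value is $\frac1N\sum_tE_0(q_t)$ and its cost is
$\frac1N\sum_t\phi(q_t)$. Let $F_N(\Gamma)$ be the supremum of the mean value of
a mixture of three plans from one chain, subject to mean cost at most $\Gamma$.

\begin{theorem}\label{thm:main}
For every channel (\ref{eq:model}) and every $\Gamma>0$, with $d=\dB$,
\[
\calE_0^+(\Gamma)=\calE_0^-(\Gamma)=\Phi(\Gamma).
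\]
This value is infinite if and only if some $\calA_T$ contains two arcs at
infinite distance. Moreover, for a constant $c$ that depends only on $f$, $\phi$
and $\Gamma$,
\begin{equation}\label{eq:sandwich}
\Phi(\Gamma)\le F_N(\Gamma)\le(1+c/N)\,\Phi(\Gamma)\qquad\text{for all }N\ge1.
\end{equation}
\end{theorem}

Before the proof, we compare this with \cite{Merhav}. Double irreducibility
forces the graph to be strongly connected and aperiodic, so that there is only
one class. The formula of \cite{Merhav} is
\begin{equation}\label{eq:merhav}
\sup\big\{\overline E_0(q):\ q^-=q^+,\ \phi(q)\le\Gamma,\
q\text{ has connected support}\big\},
\end{equation}
where $\overline E_0$ is the upper concave envelope of $E_0$. The envelope
requires $q^-$ and $q^+$ to have the same \emph{mean} under the time--sharing
measure, whereas (\ref{eq:Phi}) requires the same \emph{law}. The direct part in
\cite{Merhav} draws each time--shared segment from a Markov type, and this is
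possible only if every time--shared distribution has $q^-=q^+$. Section
\ref{sec:example} shows that (\ref{eq:merhav}) can be too large, and that
imposing this last condition can make it too small.

Suppose, however, that $E_0$ is finite and concave on each simplex of
$\calP_\calK$. Replace the part of $\mu$ in each simplex by an atom of the same
mass at its barycenter. The cost is unchanged and the value does not decrease.
Balance is preserved, because it implies that successive classes have equal
masses and that their barycenters have matching head and tail distributions.
Hence (\ref{eq:Phi}) is single--letter for every $f$, with at most $S$ atoms. For
a strongly connected aperiodic graph, it becomes
$\max\{E_0(q):q^-=q^+,\ \phi(q)\le\Gamma\}$, which equals (\ref{eq:merhav}). In
particular, the formula that \cite{Merhav} applies to the Gaussian ISI channel is
correct.

We prove Theorem \ref{thm:main} through a statement about distances alone. The
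distance between two words is $\sum_td(e_t,e'_t)$, where $(e_t)$ and $(e'_t)$ are
their walks.

\begin{proposition}\label{prop}
Let $d$ be symmetric and nonnegative, with finite diagonal.
\begin{enumerate}
\item[(a)] We have $\Phi\le F_N$. For every $\Delta<F_N/(1+c/N)$ there is an
$R>0$ such that, for all large $n$, some list of at least $e^{nR}$ admissible
words has all pairwise distances at least $n\Delta$. In particular, this holds
for every $\Delta<\Phi$.
\item[(b)] Let $\Phi<\infty$ and $R,\delta>0$. For all large $n$, every list of
at least $e^{nR}$ admissible words has two entries whose walks have a joint type
$\tau$ with $\sum\tau d\le\Phi+\delta$ and $\alpha(\tau)\le\delta$.
\end{enumerate}
\end{proposition}

\noindent\emph{Proof.} We begin with the direct part, (a). Truncate $d$ at a
finite level and let the level grow. By monotone convergence, the truncated
values of $\Phi$ and $F_N$ increase to the original ones. We may therefore assume
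that $d$ is finite.

Let $\mu$ be feasible in (\ref{eq:Phi}). Draw $q_1$ from $\mu$. Given $q_t$, draw
$q_{t+1}$ from the conditional law of $q\sim\mu$ given $q^-=q_t^+$. Since $\mu$
is balanced, every $q_t$ has law $\mu$. We obtain a random plan with mean value
$\int E_0\,d\mu$ and mean cost at most $\Gamma$. The (cost, value) pairs of plans
form a compact subset of the plane. By Carath\'eodory's theorem, a mixture of
three plans has the same two means. Hence $\Phi\le F_N$.

Next, let $T$ be a class or the set $\{s_1\}$, and let $T'$ be a class reachable
from $T$. There is one length such that every state of $T$ is joined to every
state of $T'$ by a walk of exactly that length. Indeed, two states of the same
class are joined by walks of every sufficiently large length divisible by the
period, and such walks can be attached to the ends of one fixed walk from $T$ to
$T'$. Fix these walks and call them \emph{connectors}. Let $\ell\ge1$ bound their
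lengths, and set
\[
c=\ell\,(1+\phi_{\max}/\Gamma),\qquad L=N+c.
\]

Take three plans from one chain, listed in the order of the chain, and weights
$w_1,w_2,w_3$, with mean cost at most $\Gamma$ and mean value $F>\Delta L/N$. A
plan defines a random walk of $N$ arcs, which we call a \emph{block}. Its first
arc is drawn from $q_1$, and its $(t+1)$--st arc is drawn from $q_{t+1}$
conditioned on the current state being its tail. The $t$--th arc then has law
$q_t$.

To form a random word, draw $\lfloor w_jn/L\rfloor$ independent blocks from the
$j$--th plan, for $j=1,2,3$ in turn. Precede each block by a connector from the
end of the previous block, or from $s_1$. The classes in which a block starts and
ends are not random. So the connector lengths are not random either, and the
blocks occupy the same positions in all words. The total length is at most
$(n/L)(N+\ell)\le n$. Fill the remaining positions with $x_0$.

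The cost of the word is at most the sum of the independent block costs plus
$(n/L)\ell\phi_{\max}$. This bound has mean at most
\[
\frac nL\,(N\Gamma+\ell\phi_{\max})=n\Gamma\,(1-\ell/L).
\]
Hence the word is admissible with probability $1-o(1)$. The distance between two
independent words is at least the sum of their distances over the blocks. These
terms are independent and bounded, and their total mean is $nFN/L-O(1)$. By
Hoeffding's inequality, there is an $R>0$ such that, for large $n$, the distance
is below $n\Delta$ with probability at most $e^{-2nR}$.

Draw $2M$ independent words, where $M=\lceil e^{nR}\rceil$. The expected number
of inadmissible words plus the expected number of close pairs is $o(M)+O(1)<M$.
Take a realization in which this count is below $M$, and delete the inadmissible
words and one word of each close pair. This proves (a).

We turn to the converse part, (b). We first show that $\Phi<\infty$ forces $d$ to
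be finite on every $\calA_T\times\calA_T$. Suppose that $e,e'\in\calA_T$ and
$d(e,e')=\infty$. Choose closed walks that begin with $e$ and with $e'$, and
repeat them until they have equal lengths. Let $q_t$ give mass $1/2$ to the
$t$--th arc of each. The uniform measure on these $q_t$ is balanced, and its
value is infinite. Now choose a closed component reachable from $T$. In it,
repeated use of $x_0$ leads to a cycle of zero cost, and the point masses on the
arcs of this cycle give a balanced measure of zero cost. A mixture of the two
measures, with a small weight on the first, is feasible. Thus $\Phi=\infty$.

Suppose that (b) fails for infinitely many $n$. A walk has fewer than $S$ arcs
that are not internal. Record these arcs and the times at which they occur. There
are at most $(1+n|\calA|)^S$ possible records, so a sublist whose size tends to
infinity has a common record. At each recorded time, all of its walks use the
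same arc. Between recorded times, they start from one state and advance by one
class per step. So at each unrecorded time, they all use arcs of the same set
$\calA_T$. The components visited form a chain $\calK$, which we may take to be
independent of $n$ by passing to a subsequence.

Apply Lemma \ref{lem:ramsey} to this sublist, with an accuracy that tends to
zero. It yields distributions $q_1,\dots,q_n$ and a pair of words whose joint
type $\tau_n$ differs by $o(1)$ from the symmetric distribution
$\frac1n\sum_tq_t\otimes q_t$. Both distributions are supported on pairs at
finite distance. Therefore
\begin{equation}\label{eq:plotkin}
\alpha(\tau_n)\to0,\qquad
\sum\tau_nd=\frac1n\sum_{t=1}^nE_0(q_t)+o(1).
\end{equation}

The $q_t$ are the column distributions of a list of admissible walks. Hence
$q_t^+=q_{t+1}^-$ and $\frac1n\sum_t\phi(q_t)\le\Gamma$. Let $\mu_n$ be the
empirical measure of $q_t$ over the unrecorded times. It is a measure on the
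compact set $\calP_\calK$. Under $\mu_n$, the laws of $q^-$ and $q^+$ differ by
$O(1/n)$ in total variation. Along a subsequence, $\mu_n$ converges weakly to a
measure $\mu$, which is therefore balanced and has cost at most $\Gamma$. As
$E_0$ is continuous on $\calP_\calK$, (\ref{eq:plotkin}) gives
$\sum\tau_nd\to\int E_0\,d\mu\le\Phi$. This contradicts the failure of (b).
\hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{thm:main}.}
For $d=\dB$, the distance between two words is $-\ln B(\bx,\bx')$. So part (a)
and (\ref{eq:union}), with $R\downarrow0$, give $\calE_0^-\ge\Phi$.

For the converse we may assume $\Phi<\infty$. Apply part (b), with rate $R/2$, to
the better half of a code of rate $R$. Lemma \ref{lem:test} with
$\nu_{ee'}=p(\cdot|e)$, together with (\ref{eq:half}), gives
$\calE_0^+\le\Phi+(1+C)\delta$ for every $\delta>0$.

Comparing (a) with (b) gives (\ref{eq:sandwich}). We showed above that an
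infinite distance within some $\calA_T$ makes $\Phi$ infinite. If there is no
such pair, $E_0$ is bounded on every $\calP_\calK$, so $\Phi$ is finite.
\hfill$\Box$

\section{A Channel with No Single--Letter Formula}\label{sec:example}

Fix the alphabets. We call a function of the transition probabilities a
\emph{finite--letter formula} if its graph is first--order definable, with real
parameters, in the structure $(\mathbb R,+,\cdot,<,\exp)$. This includes every
expression built in finitely many steps from arithmetic, $\exp$, $\ln$, and
suprema or infima over real variables subject to constraints of the same kind.
It therefore covers optimizations of entropies, mutual informations and R\'enyi
divergences that involve a bounded number of channel uses and auxiliary variables
with bounded alphabets. By Wilkie's theorem \cite{Wilkie}, every subset of
$\mathbb R$ that is definable in this structure is a finite union of points and
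intervals.

Let $\frac12\le\theta<1$. The input is a pair of bits $x_t=(a_t,b_t)$, the state
is $s_t=x_{t-1}$, and there is no input constraint. This machine is doubly
irreducible and uniformly approachable in the sense of \cite{Merhav}, since any
state can be reached from any other in one step.

An arc has one of three \emph{kinds}. It is a \emph{rise} if
$(a_{t-1},a_t)=(0,1)$, a \emph{fall} if $(a_{t-1},a_t)=(1,0)$, and a \emph{stay}
otherwise. Its \emph{label} is the pair $\lambda=(i,b_t)$, where $i$ is its kind.
On the six labels, put
\[
D\big((i,b),(i',b')\big)=2\cdot1\{i\ne i'\}+\beta(i,i')\,1\{b\ne b'\},
\]
where $\beta(i,i')$ equals $24$ if neither kind is a fall, $24-8\theta$ if both
are, and $0$ otherwise.

The outputs are the $21$ sets of one or two labels. An arc with label $\lambda$
produces the output $\{\lambda,\lambda'\}$ with probability
$e^{-D(\lambda,\lambda')}$ for each $\lambda'\ne\lambda$, and otherwise produces
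$\{\lambda\}$. This is a valid distribution, since $D\ge2$ off the diagonal and
$5e^{-2}<1$. Two distinct labels have exactly one output in common. So the
Bhattacharyya distance between two arcs is the value of $D$ at their labels.

\begin{theorem}\label{thm:example}
The zero--rate reliability of this channel is $12+4g(\theta)$, where
\[
g(\theta)=\max_{k\in\{2,3,\dots\}}\frac{1-\theta-1/k}{k+1}.
\]
\begin{enumerate}
\item[(i)] At $\theta=\frac12$ the reliability is $12+\frac{20}{100}$, while
(\ref{eq:merhav}) is at least $12+\frac{20}{99}$. If the envelope in
(\ref{eq:merhav}) is taken only over distributions with $q^-=q^+$, the result is
$12$.
\item[(ii)] No finite--letter formula gives the reliability for all $\theta$. In
particular, the number of atoms needed in (\ref{eq:Phi}) cannot be bounded in
terms of the alphabet sizes.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof.}
For a distribution $q$ on arcs, let $m_i$ be the probability of kind $i$, and
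write $u=m_{\rm rise}$ and $v=m_{\rm fall}$. Let $\xi_i$ be the probability of
the label $(i,0)$ minus that of $(i,1)$. Two independent arcs have kinds $i,i'$
and different bits $b$ with probability $(m_im_{i'}-\xi_i\xi_{i'})/2$. Hence
\begin{align*}
E_0(q)&=4u(1-u-v)+4v(1-v)+12(1-v)^2+(12-4\theta)v^2\\
&\qquad-12(\xi_{\rm rise}+\xi_{\rm stay})^2-(12-4\theta)\xi_{\rm fall}^2\\
&\le12+4\psi(u,v),
\end{align*}
where
\[
\psi(u,v)=u(1-u-v)-\theta v-(5-\theta)v(1-v).
\]
Equality holds when $b_t$ is a fair bit independent of the kind.

For the lower bound, use frames of length $k+1$, with independent fair bits
$b_t$. In each frame, $a_t$ starts at $0$, rises at a uniformly distributed time
among the first $k$, and falls at time $k+1$. The $k+1$ arc distributions repeat
periodically, so the uniform measure on them is balanced. We have
$(u,v)=(1/k,0)$ at the first $k$ times and $(u,v)=(0,1)$ at the last. The sum of
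$\psi$ over a frame is $1-1/k-\theta$. Thus $\Phi\ge12+4g(\theta)$.

For the upper bound, take any plan of length $N$. The probability that the bit
$a$ equals $1$ changes by $u_t-v_t$ at time $t$. So over any interval of times,
\begin{equation}\label{eq:budget}
\sum_tu_t\le1+\sum_tv_t.
\end{equation}
Call a time \emph{heavy} if $v_t>\frac12$, and \emph{light} otherwise. At a heavy
time, put $w=1-v$. Then $u\le w$, and
\[
\psi\le w+(-\theta+w)-2w=-\theta.
\]
At a light time, $(5-\theta)(1-v)\ge2$, so
\begin{equation}\label{eq:light}
\psi\le u(1-u)-v.
\end{equation}
Consider a run of $k\ge2$ light times. The tangent bound
$u(1-u)\le(1-2/k)u+1/k^2$ and (\ref{eq:budget}) give
\[
\sum_t\psi(u_t,v_t)\le\Big(1-\frac2k\Big)\Big(1+\sum_tv_t\Big)+\frac1k-\sum_tv_t
\le1-\frac1k.
\]
For a run of $k\le1$ light times, the sum is at most $\frac14<\theta$. Since
$g(\theta)>0$, any $k\ge0$ light times followed by one heavy time contribute at
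most $(k+1)g(\theta)$. A final light run contributes at most $1$. Therefore
$\Phi\le F_N\le12+4g(\theta)+4/N$, and the formula follows from Theorem
\ref{thm:main}.

The $(k+1)$--st term in the definition of $g$ exceeds the $k$--th by
\[
\frac{2/k-(1-\theta)}{(k+1)(k+2)}.
\]
So the maximum is attained at $k=\lceil2/(1-\theta)\rceil$.

(i) At $\theta=\frac12$ we get $k=4$ and $g=\frac1{20}$. To bound
(\ref{eq:merhav}), let all bits $b$ be fair and independent. With weight
$\frac9{11}$, take $(a_{t-1},a_t)=(0,1)$ with probability $\frac29$ and $(0,0)$
otherwise. With weight $\frac2{11}$, take $(a_{t-1},a_t)=(1,0)$. The mixture
gives probabilities $\frac7{11},\frac2{11},\frac2{11}$ to $(0,0),(0,1),(1,0)$, so
it has equal marginals and connected support. The mean of $\psi$ is
$\frac9{11}\cdot\frac{14}{81}-\frac2{11}\cdot\frac12=\frac5{99}$. On the other
hand, $q^-=q^+$ implies $u=v\le\frac12$. Then $\psi\le0$ by (\ref{eq:light}),
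with equality at $u=v=0$.

(ii) The transition probabilities are definable functions of $\theta$. A
finite--letter formula would make $g$ definable, and with it the set of points of
$(\frac12,1)$ at which $g$ is not differentiable. That set is
$\{1-2/k:\ k\ge5\}$. It is infinite and contains no interval, contrary to
Wilkie's theorem. Finally, (\ref{eq:Phi}) restricted to a bounded number of atoms
is a finite--letter formula.\hfill$\Box$

\section{Channels with Stochastic States}

We now add to $s_t$ a random state $z_t$ in a finite set $\calZ$, with $z_1$
known. With $e_t=(s_t,x_t)$ as before, the channel is
\[
P(\by|\bx)=\sum_{z_2,\dots,z_{n+1}}\prod_{t=1}^nW(y_t,z_{t+1}|e_t,z_t).
\]
Every FSC with a known initial state has this form, with $S=1$.

For a walk $\ba$ from the state $\ba^-$ to the state $\ba^+$, let
$W_{\ba}(\cdot,w|z)$ be the sub--probability density of the outputs along $\ba$,
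jointly with the final random state $w$, given the initial random state $z$. For
two walks of equal length, and for pairs $\zeta=(z,z')$ and $\omega=(w,w')$,
write
\[
B_{\ba\ba'}(\zeta,\omega)=B\big(W_{\ba}(\cdot,w|z),W_{\ba'}(\cdot,w'|z')\big).
\]

We call the channel \emph{mixing} if there are an integer $r\ge1$ and nonempty
sets $\Pi(s,s')\subseteq\calZ^2$ with the following properties. The set
$\Pi(s',s)$ is the mirror image of $\Pi(s,s')$, and $(z_1,z_1)\in\Pi(s_1,s_1)$.
For any two walks of equal length at least $r$, and any
$\zeta\in\Pi(\ba^-,\ba'^-)$,
\[
B_{\ba\ba'}(\zeta,\omega)>0\iff\omega\in\Pi(\ba^+,\ba'^+).
\]
The following channels are mixing, whatever $f$ is.
\begin{itemize}
\item Channels with $W>0$ everywhere. Here $\Pi=\calZ^2$.
\item Channels with positive output densities in which $z_t$ is an irreducible
aperiodic Markov chain independent of the input. Again $\Pi=\calZ^2$. Examples
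are the Gilbert--Elliott channel (with such a chain, and crossover probabilities
in $(0,1)$) and Gaussian ISI channels with Markov fading.
\item The same Markov--modulated channels with the random state revealed to the
receiver. Here $\Pi$ is the diagonal.
\end{itemize}
Let $\kappa$ be the least positive value of
$\Omega(W_{\ba}(\cdot,w|z),W_{\ba'}(\cdot,w'|z'))$ over walks of length $r$.

For $N\ge2r$, consider the machine $f^N$ that reads $N$ letters at a time. Its
arcs are the walks of length $N$, and their costs are additive. Equip it with the
distance
\[
d_N(\ba,\ba')=-\ln\max\big\{B_{\ba\ba'}(\zeta,\omega):\
\zeta\in\Pi(\ba^-,\ba'^-),\ \omega\in\calZ^2\big\},
\]
which is finite, nonnegative and symmetric. Let $N\Phi_N(\Gamma)$ be the value of
(\ref{eq:Phi}) for $f^N$, $d_N$ and the budget $N\Gamma$.

\begin{theorem}\label{thm:mixing}
For a mixing channel, $\Gamma>0$ and $N\ge2r$,
\[
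\Phi_N(\Gamma)-\frac{2\ln|\calZ|}{N}\le\calE_0^-(\Gamma)\le\calE_0^+(\Gamma)
\le\Phi_N(\Gamma)+\frac{2\ln|\calZ|+\ln(1/\kappa)}{N}.
\]
Hence $\calE_0^+=\calE_0^-=\lim_N\Phi_N$. If $S=1$ and there is no input
constraint, this limit equals
\begin{equation}\label{eq:multi}
\lim_{N\to\infty}\frac1N\max_Q\sum_{\bx,\bx'\in\calX^N}Q(\bx)Q(\bx')\dB(\bx,\bx').
\end{equation}
\end{theorem}

\noindent\emph{Proof.}
Appending copies of $x_0$ preserves admissibility and cannot increase the error
probability. So in both directions it suffices to treat $n=KN$ with $K$ an
integer. Let $\ba_1,\dots,\ba_K$ and $\ba'_1,\dots,\ba'_K$ be the blocks of the
walks of two words $\bx$ and $\bx'$.

For the direct part, expand both output densities over the random states at the
ends of the blocks. Use the inequality
$\sqrt{\sum_ig_i\sum_jh_j}\le\sum_{i,j}\sqrt{g_ih_j}$ and integrate. By mixing,
a term is nonzero only if each of its pairs of random states lies in the
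corresponding set $\Pi$. Hence
\begin{equation}\label{eq:up}
B(\bx,\bx')\le|\calZ|^{2K}\exp\Big\{-\sum_{k=1}^Kd_N(\ba_k,\ba'_k)\Big\}.
\end{equation}
Proposition \ref{prop}(a) for $f^N$, together with (\ref{eq:union}), gives the
lower bound on $\calE_0^-$.

For the converse, split each block into a \emph{prefix} of length $r$ and a
\emph{suffix} of length $N-r\ge r$. For every ordered pair $(\ba,\ba')$ we select
a pair $(z,z')$ of random states for the start of the suffixes, and a pair
$(w,w')$ for their end. Each selected pair will lie in the corresponding set
$\Pi$. Let $\nu_{\ba\ba'}$ be the density $W_{\text{suffix of }\ba}(\cdot,w|z)$.
For $(\ba',\ba)$ we use the mirror selection, so that $\nu_{\ba'\ba}$ is the
density $W_{\text{suffix of }\ba'}(\cdot,w'|z')$. We claim that the selection can
be made so that
\begin{equation}\label{eq:select}
B(\nu_{\ba\ba'},\nu_{\ba'\ba})\ge|\calZ|^{-2}e^{-d_N(\ba,\ba')}.
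\end{equation}

If $\ba\ne\ba'$, take $(\zeta,\omega)$ attaining $d_N(\ba,\ba')$, and let
$(w,w')=\omega$. This pair lies in its set $\Pi$ by mixing. Expanding over the
random states after the prefixes bounds $B_{\ba\ba'}(\zeta,\omega)$ by a sum of
$|\calZ|^2$ terms. Each term is a prefix coefficient, which is at most $1$, times
a suffix coefficient. Let $(z,z')$ index the largest term. This term is positive,
so $(z,z')$ lies in its set $\Pi$, and (\ref{eq:select}) holds.

If $\ba=\ba'$, the selection must be its own mirror image. The state $s$ at the
end of the prefix is reached from $s_1$ by a walk of length at least $r$.
Applying the mixing condition to two copies of that walk shows that $\Pi(s,s)$
contains a pair $(z,z)$. Let $w$ be the most likely random state at the end of
the suffix, given $z$ at its start. Then
$B(\nu_{\ba\ba},\nu_{\ba\ba})\ge1/|\calZ|$, which implies (\ref{eq:select}), and
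$(w,w)$ lies in its set $\Pi$.

Now keep, in $P(\cdot|\bx)$ and $P(\cdot|\bx')$, only the state paths that pass
through the selected states. Each pair of prefixes leads from a member of one set
$\Pi$ to a member of the next. By mixing, its overlap is positive, and hence at
least $\kappa$. Monotonicity and supermultiplicativity give
\begin{equation}\label{eq:down}
\Omega(\bx,\bx')\ge\kappa^K\,
\Omega\Big(\bigotimes_k\nu_{\ba_k\ba'_k},\bigotimes_k\nu_{\ba'_k\ba_k}\Big).
\end{equation}
Apply Proposition \ref{prop}(b), for $f^N$, to the better half of a code. For the
pair that it provides, (\ref{eq:half}), (\ref{eq:down}), Lemma \ref{lem:test} and
(\ref{eq:select}) yield
\[
\limsup_{K\to\infty}\frac{-\ln P_e}{K}\le
N\Phi_N+2\ln|\calZ|+\ln(1/\kappa)+(1+C)\delta.
\]
Let $\delta\downarrow0$ with $N$ fixed, and divide by $N$.

If $S=1$, every measure is balanced. Without an input constraint we then have
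$N\Phi_N=\max_Q\sum Q(\bx)Q(\bx')d_N(\bx,\bx')$. Inequality (\ref{eq:down}) also
holds with $B$ in place of $\Omega$, by the same argument. Taking $K=1$ there and
in (\ref{eq:up}), and using (\ref{eq:select}), shows that $|\dB-d_N|$ is bounded
independently of $N$. This proves (\ref{eq:multi}).\hfill$\Box$

\medskip
Formula (\ref{eq:multi}) is the classical DMC formula applied to long blocks. One
might expect it to hold for every channel that is indecomposable in Gallager's
sense \cite[Section 4.6]{Gallager68}, meaning that the effect of the initial state
on the distribution of later states vanishes uniformly in the input. The next
example shows that it does not.

Let $S=1$, $\calX=\calZ=\{0,1\}$ and $z_1=1$. If $z_t=1$, then $z_{t+1}$ is a
fair bit, and if $z_t=0$, then $z_{t+1}=0$. With independent fair bits $U_t$, the
output is
\[
y_t=\begin{cases}(U_t,x_t)&\text{if }z_{t+1}=1,\\(x_t,U_t)&\text{if }z_{t+1}=0.\end{cases}
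\]
The state is independent of the input. The channel is indecomposable, since
$\Pr\{z_{n+1}=1\}\le2^{-n}$ from either initial state.

\begin{theorem}\label{thm:indec}
For this channel, without an input constraint, $\calE_0^+=\calE_0^-=2\ln2$.
However, any two words of length $n$ satisfy
$\dB(\bx,\bx')\le\frac{3n+1}2\ln2$.
\end{theorem}

\noindent\emph{Proof.}
Let $J$ be the number of times $t\le n$ with $z_{t+1}=1$. Then
$\Pr\{J=0\}=\frac12$, $\Pr\{J=n\}=2^{-n}$, and $\Pr\{J=j\}\le2^{-j}$ for all $j$.
Given $J=j$, the output is uniform on $2^n$ sequences.

The output $y_t=(x_t,x'_t)$, $1\le t\le n$, arises from $\bx$ with $J=0$ and from
$\bx'$ with $J=n$. Its probability is therefore at least $2^{-n-1}$ under $\bx$
and at least $4^{-n}$ under $\bx'$. This gives the bound on $\dB$. It also gives
$\Omega(\bx,\bx')\ge4^{-n}$, so $\calE_0^+\le2\ln2$ by (\ref{eq:half}).

For achievability, let $m=\lceil\delta n\rceil$ with $0<\delta<\frac12$. Use the
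$2^m$ words that begin and end with the same string of $m$ bits and are zero in
between. Two distinct words differ at some time $t\le m$ and also at time
$t+n-m$. Their overlap is at most the sum, over $j$ and $j'$, of the overlaps of
the sub--probability distributions corresponding to $J=j$ and $J=j'$.

Such a term vanishes unless the two random states differ at both of these times,
that is, unless $\min\{j,j'\}<t$ and $\max\{j,j'\}\ge t+n-m$. In that case, a
common output is completely determined at the $|j-j'|$ times where the states
differ. So there are at most $2^{n-|j-j'|}$ common outputs, and the term is at
most $2^{-|j-j'|}2^{-\max\{j,j'\}}\le4^{-(n-m)}$. By (\ref{eq:union}),
\[
P_e\le2^m(n+1)^2\,4^{-(n-m)}.
\]
The rate is at least $\delta\ln2$. Letting $\delta\downarrow0$ gives
$\calE_0^-\ge2\ln2$.\hfill$\Box$

\section*{Appendix}

\noindent\emph{Proof of Lemma \ref{lem:ramsey}.}
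Choose $m$ and $\eta>0$ with $\eta+\sqrt{2/m+4\eta}\le\delta$. Color each pair of
indices $i<j$ by the integer parts of the numbers $\tau_{ij}(e,e')/\eta$, where
$\tau_{ij}$ is the joint type of the $i$--th and $j$--th sequences. The number of
colors does not depend on $n$. By Ramsey's theorem, a sufficiently long list
contains $2m$ entries all of whose pairs have the same color. Let $\tau$ be the
joint type of the first two. Every $\tau_{ij}$ with $i<j$ among these entries is
then within $\eta$ of $\tau$ in each coordinate.

Give $\mathbb R^n$ the inner product
$\langle g,h\rangle=\frac1n\sum_tg(t)h(t)$. Let $G_e(t)$ be the fraction of the
first $m$ sequences that have $e$ at position $t$, and let $H_e(t)$ be the same
fraction for the last $m$. Expanding the averages gives
\[
\|G_e\|^2,\ \|H_e\|^2\le\frac1m+\tau(e,e)+\eta,\qquad
|\langle G_e,H_{e'}\rangle-\tau(e,e')|\le\eta.
\]
Hence $\|G_e-H_e\|^2\le2/m+4\eta$. Since $\|G_e\|\le1$, the Cauchy--Schwarz
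inequality gives
\[
|\langle G_e,G_{e'}\rangle-\tau(e,e')|\le\eta+\sqrt{2/m+4\eta}\le\delta.
\]
Take the first $m$ sequences as the sublist, so that $q_t(e)=G_e(t)$.
\hfill$\Box$

\medskip
\noindent\emph{Proof of Lemma \ref{lem:test}.}
We may assume that $b$ is finite on the support of $\tau$. Fix $e\ne e'$ with
$b(e,e')<\infty$, and write $\nu=\nu_{ee'}$, $\nu'=\nu_{e'e}$ and
$B=B(\nu,\nu')$. Let $\rho=\sqrt{\nu\nu'}/B$, which is a probability density, and
let $\Lambda=\frac12\ln(\nu/\nu')$ on its support. There, $\nu=B\rho e^{\Lambda}$
and $\nu'=B\rho e^{-\Lambda}$. Since $\int\rho e^{\pm\Lambda}\le1/B$, the
variable $\Lambda$ has a finite variance $V$ under $\rho$. Let $\Lambda_i$ and
$\Lambda'_i$ be independent copies of it. By Jensen's inequality,
\[
\Omega\big((\nu\otimes\nu')^{\otimes k},(\nu'\otimes\nu)^{\otimes k}\big)
=B^{2k}\,\mathbb E\exp\Big\{-\Big|\sum_{i=1}^k(\Lambda_i-\Lambda'_i)\Big|\Big\}
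\ge B^{2k}e^{-\sqrt{2kV}}.
\]

For each unordered pair $\{e,e'\}$, apply this bound to
$k=n\min\{\tau(e,e'),\tau(e',e)\}$ positions of type $(e,e')$ and equally many of
type $(e',e)$. At a position of type $(e,e)$, the overlap is exactly
$e^{-b(e,e)}$. At most $n\alpha(\tau)$ positions remain, and at each of them the
overlap is at least a fixed positive constant. The lemma follows from
supermultiplicativity and $b\ge0$.\hfill$\Box$

\end{document}
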